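\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\scrQ}{\mathscr{Q}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
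\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Smooth foliations on abelian varieties]{Smooth foliations on abelian varieties and the $p$-curvature conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ekedahl--Shepherd-Barron--Taylor conjecture for smooth foliations of every rank on abelian varieties, and more generally on projective homogeneous varieties. The main step extends to all codimensions a part of Ghys's classification: a smooth foliation on an abelian variety is tangent to a translate of an abelian subvariety, and is linear there. This holds in characteristic zero and in every characteristic larger than the degree of the foliation. We also determine the ranks in which non-linear smooth foliations exist in characteristic zero, and give a normal form for $p$-closed ones in the ordinary case.
\end{abstract}

\maketitle

\section*{Introduction}

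A foliation on an algebraic variety is a system of differential equations considered without a choice of independent variables. One of the oldest questions about it is whether its leaves are algebraic. Ekedahl, Shepherd-Barron and Taylor \cite{ESBT} proposed an arithmetic answer. In characteristic $p$ the $p$-th power of a derivation is a derivation, and a foliation is called $p$-closed if it is stable under this operation. They conjectured that a foliation in characteristic zero is algebraically integrable if and only if its reduction is $p$-closed for almost all primes.

Their conjecture contains the Grothendieck--Katz $p$-curvature conjecture. Bost \cite{Bost} proved that the arithmetic condition forces a leaf through an algebraic point to be algebraic when that leaf has the Liouville property. This settles the case of translation-invariant foliations on algebraic groups over number fields. More recently, Lam and Litt \cite{LL} treated certain isomonodromy foliations. Liu \cite{Liu1, Liu2} treated several classes of foliations of codimension one, among them those with a compact leaf and those that are transversely affine.

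On an abelian variety the translation-invariant foliations are called linear, and they are far from being the only smooth ones. Over $\CC$, Ghys \cite{Ghys} showed that a smooth foliation of codimension one is linear or turbulent, and Brunella \cite{Brunella} extended the classification to the singular case. Andreatta and Goren \cite{AG} classified smooth foliations on abelian surfaces in characteristic $p$ and determined which are $p$-closed. They present this as a first step towards abelian varieties in general.

In higher codimension one cannot expect a list. Every foliation by curves on an abelian variety, however singular, is the image of a smooth foliation on a larger one (Example~\ref{exa: construction}). Lo Bianco and Pereira \cite{LBP} proved a rough structure theorem for smooth foliations on homogeneous K\"ahler manifolds, and classified those with no proper invariant subvariety. Biswas and Dumitrescu \cite{BD} studied a class of turbulent foliations of higher codimension. We show here that one feature of turbulent foliations, the presence of linear leaves, is shared by all smooth foliations in characteristic zero or large characteristic, and that it is enough to settle the conjecture for them.

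\medskip

\noindent{\bf Description of the results.} The three sections deal with the geometry of a foliation, with the $p$-closed condition at one prime, and with the same condition at almost all primes. Throughout, $k$ is an algebraically closed field of characteristic $p \geq 0$ and $A$ is an abelian variety over $k$.

\medskip

\noindent\textit{\S1. Linear fibers.}\; To a foliation $\scrF$ on $A$ we attach the abelian subvariety $B$ such that the determinant of the normal sheaf is the pullback of an ample line bundle $L$ on $Y = A/B$. The foliation is invariant under $B$. Its {\bf degree} is $d = L^{\dim Y}$. A {\bf linear fiber} is a fiber of $A \to Y$ along which $\scrF$ is smooth and to which it is tangent. On such a fiber $\scrF$ is the linear foliation given by a subspace of $\Lie(B)$. The following is Theorem~\ref{thm: linear fiber}.

\medskip

\noindent{\bf Theorem.} \textit{Let $\scrF$ be a foliation on $A$.}
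\begin{enumerate}
\item \textit{If $p = 0$, every non-empty closed invariant subvariety disjoint from $\Sing(\scrF)$ meets a linear fiber.}
\item \textit{If $p > d$ and $\scrF$ is smooth, then $\scrF$ has a linear fiber.}
\end{enumerate}

\medskip

When a linear fiber exists, $\dim Y$ is at most the codimension of $\scrF$. In codimension one this recovers the elliptic curve in Ghys's theorem. A restriction on $p$ is necessary (Example~\ref{exa: failure}). We deduce that for $p = 0$ the variety $A$ carries a non-linear smooth foliation of rank $r \geq 1$ if and only if it has a proper abelian subvariety of dimension at least $r$. We also show that a simple abelian variety carries none, whatever $p$ is.

\medskip

\noindent\textit{\S2. $p$-closed foliations.}\; Near a linear fiber the foliation has a commuting frame, which turns the $p$-closed condition into a statement about restricted Lie algebras. When $B$ is ordinary this gives a diagonal normal form (Theorem~\ref{thm: ordinary}). It also restricts the primes at which a given non-linear foliation can be $p$-closed (Corollary~\ref{cor: primes}).

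\medskip

\noindent\textit{\S3. Algebraicity of the leaves.}\; In characteristic zero, a projective homogeneous variety has the form $A \times G/P$, with $G$ semisimple and $P$ parabolic \cite{BR}. Our main result is Theorem~\ref{thm: main}.

\medskip

\noindent{\bf Theorem.} \textit{Let $\scrF$ be a foliation of any rank on $X = A \times G/P$, in characteristic zero. Assume that $\scrF$ is smooth, or only that some non-empty closed invariant subvariety is disjoint from $\Sing(\scrF)$. The following are equivalent.}
\begin{enumerate}
\item \textit{$\scrF$ is $p$-closed for almost all primes.}
\item \textit{$\scrF$ is algebraically integrable.}
\item \textit{The leaves of $\scrF$ are the fibers of $X \to A/C \times G/Q$, for an abelian subvariety $C \subseteq A$ and a parabolic subgroup $Q \supseteq P$.}
\end{enumerate}

\medskip

On an abelian variety, the linear case over a number field is Bost's theorem, and the smooth case of codimension one follows from \cite{Ghys} and \cite{Liu2}. Our proof uses Bost's theorem twice: to show that the leaves in a linear fiber are compact, and to show that the foliation does not twist around them. The idea of working order by order along a compact leaf goes back to \cite{ESBT}, and is carried out in codimension one in \cite{Liu1}.

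We do not treat foliations all of whose closed invariant subvarieties meet the singular set. By pulling back along a finite morphism $A \to \PP^n$, one sees that the conjecture for all foliations on abelian varieties would imply it for all foliations on projective space.

\section{Linear fibers of foliations on abelian varieties}

\subsection{Foliations}
Let $X$ be a smooth variety over $k$. A {\bf foliation} is a subsheaf $\scrF \subseteq \calT_X$, closed under the Lie bracket, whose normal sheaf $N_\scrF = \calT_X/\scrF$ is torsion-free. We write $r$ for its rank and $q$ for its codimension. The locus $\Sing(\scrF)$ where $N_\scrF$ is not locally free has codimension at least $2$. It is the zero locus of the map $\bigwedge^q \calT_X \to \det N_\scrF$, where $\det N_\scrF$ is the double dual of $\bigwedge^q N_\scrF$. The foliation is {\bf smooth} if $\Sing(\scrF)$ is empty. A closed subscheme is {\bf invariant} if its ideal is preserved by all local sections of $\scrF$.

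\subsection{The abelian subvariety attached to a foliation}
Put $V = \Lie(A)$, so that $\calT_A = V \otimes \calO_A$. A foliation is {\bf linear} if it equals $K \otimes \calO_A$ for a subspace $K \subseteq V$. We begin with a standard fact.

\begin{lem}\label{lem: effective}
Let $M$ be a line bundle on $A$ with a nonzero section. There is a unique abelian subvariety $B$ such that $M$ is the pullback of an ample line bundle under $\tau\colon A \to A/B$.
\end{lem}

\begin{proof}
Write $M = \calO_A(D)$ with $D$ effective. The system $|2D|$ has no base points \cite[\S6]{Mumford}. The reduced connected components of the fibers of the morphism it defines are the cosets of an abelian subvariety $B$ \cite[Proposition 2.20]{EvdGM}. That morphism therefore factors through a finite morphism on $A/B$. Each component of $D$ is nef, so it has degree zero on the curves in the cosets of $B$, and is a union of cosets. As $\tau$ is smooth, $D = \tau^\ast D'$. Since $\tau^\ast$ is injective on Picard groups, $2D'$ is ample. For uniqueness, note that $B$ is the largest abelian subvariety on which $M$ is numerically trivial.
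\end{proof}

\begin{prop}\label{prop: B}
Let $\scrF$ be a foliation on $A$. There is a unique abelian subvariety $B$ such that $\det N_\scrF = \tau^\ast L$, with $L$ ample on $Y = A/B$. The foliation is invariant under translation by $B$, and is linear if and only if $B = A$.
\end{prop}

\begin{proof}
The map $\bigwedge^q V \to H^0(A, \det N_\scrF)$ is nonzero, so the lemma applies. Its image consists of the Pl\"ucker coordinates of the Gauss map $x \mapsto \scrF_x \subseteq V$. Since $\tau_\ast\calO_A = \calO_Y$, they are sections of $L$. Hence the Gauss map factors through $Y$. It is constant if and only if $\det N_\scrF$ is trivial, that is, if and only if $Y$ is a point.
\end{proof}

We put $m = \dim Y$ and $d = L^m$. For a turbulent foliation on a surface, $B$ and $d$ are the invariants $E$ and $d$ of \cite{AG}.

\subsection{Descent to the quotient}\label{subsec: descent}
With homogeneous varieties in view, we allow an extra factor. Let $H$ be a smooth connected projective variety and $B \subseteq A$ an abelian subvariety. Put
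\[ X = A \times H, \qquad Y = A/B \times H, \qquad \tau\colon X \to Y, \qquad \gb = \Lie(B). \]
We consider foliations $\scrF$ on $X$ such that
\begin{equation}\label{star}\tag{$\ast$}
\text{$\scrF$ is invariant under $B$, and $\det N_\scrF = \tau^\ast L$ with $L$ ample on $Y$.}
\end{equation}
By Proposition~\ref{prop: B}, every foliation on $A$ satisfies \eqref{star}, with $H$ a point.

We have $\calT_X = \tau^\ast\calT$, where
\[ \calT = \tau_\ast\calT_X = (V \otimes \calO_Y) \oplus \calT_H \]
is the sheaf of $B$-invariant vector fields, and $\calT_H$ is pulled back to $Y$. This sheaf carries the Lie bracket, for which the elements of $\gb$ are central. The differential of $\tau$ gives a map $\alpha\colon \calT \to \calT_Y$ with kernel $\gb \otimes \calO_Y$.

The complement of $\Sing(\scrF)$ is $\tau^{-1}(U)$ for an open set $U \subseteq Y$. Over it $\scrF = \tau^\ast\scrE$, where $\scrE \subseteq \calT|_U$ is a subbundle closed under the bracket. Put $\scrQ = \calT|_U/\scrE$, so that $\det\scrQ = L|_U$. We write $\scrE_y$ for the fiber of $\scrE$ at a closed point $y \in U$, and call $\tau^{-1}(y)$ a {\bf linear fiber} if $\scrE_y \subseteq \gb$. A closed subscheme of $U$ is {\bf invariant} if its ideal is preserved by $\alpha(e)$ for every local section $e$ of $\scrE$.

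The bracket induces Bott's partial connection on $\scrQ$, namely $\nabla_e(\bar u) = \overline{[e,u]}$. For a function $f$ it satisfies
\begin{equation}\label{eqn: leibniz}
\nabla_{fe} = f\nabla_e, \qquad \nabla_e(f\bar u) = \alpha(e)(f)\,\bar u + f\,\nabla_e(\bar u).
\end{equation}
We also write $\nabla$ for the induced operator on $L|_U$.

\subsection{Bott vanishing on an invariant subvariety}
We need a version of Bott's theorem \cite{Bott} for singular subvarieties of $Y$; for smooth varieties in characteristic $p$, see \cite{FMST}. There is an additional difficulty. Vectors in $\gb$ act trivially on $Y$ but need not act trivially on $L$, so the connection has to be corrected.

For a line bundle $M$ on a variety $Z$, let $c(M) \in H^1(Z, \Omega^1_Z)$ be the class of $d\log g_{ij}$, where the $g_{ij}$ are transition functions.

\begin{lem}\label{lem: trace}
Let $Z$ be an integral projective variety of dimension $\delta \geq 1$, and $M$ an ample line bundle on it. If $c(M)^\delta = 0$ in $H^\delta(Z, \Omega^\delta_Z)$, then the integer $M^\delta$ is zero in $k$.
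\end{lem}

\begin{proof}
Replacing $M$ by a power whose exponent is nonzero in $k$, we may assume that it is very ample. A general linear projection $f\colon Z \to \PP^\delta$ is finite and generically \'etale of degree $M^\delta$. The trace of function fields defines a map $f_\ast\Omega^\delta_Z \to \Omega^\delta_{\PP^\delta}$; see \cite{Lipman}. (Regularity of the trace can be checked in codimension one on the normalization of $Z$, where it expresses the equality of the different and the Jacobian ideal.) On cohomology this map sends $c(M)^\delta = f^\ast c(\calO(1))^\delta$ to $\deg(f)\, c(\calO(1))^\delta$, and $c(\calO(1))^\delta \neq 0$.
\end{proof}

For an integral subvariety $Z \subseteq Y$, put $\deg Z = L^{\dim Z} \cdot Z$.

\begin{prop}\label{prop: bott}
Assume \eqref{star}. Let $Z \subseteq U$ be an integral projective invariant subvariety. Suppose that there is a subspace $K \subseteq \gb$ such that $\scrE_z \cap \gb = K$ for every $z \in Z(k)$. If $\dim K < r$, then $\deg Z$ is zero in $k$.
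\end{prop}

\begin{proof}
Since $Z$ is reduced, the kernel of $\alpha$ on $\scrE|_Z$ is $K \otimes \calO_Z$. The image $\scrG$ is a subbundle of $\calT_Y|_Z$ of rank $s = r - \dim K \geq 1$. As $Z$ is invariant, the surjection $\Omega^1_Y|_Z \to \scrG^\vee$ factors through $\Omega^1_Z$. In particular $\delta = \dim Z$ is at least $s$.

By \eqref{eqn: leibniz} and the invariance of $Z$, sections of $\scrE|_Z$ act on $L|_Z$ through $\nabla$. For $\kappa \in K$ the operator $\nabla_\kappa$ is $\calO_Z$-linear. Because $Z$ is integral and projective, it is multiplication by a constant $\chi(\kappa)$. Extend $\chi$ to a linear form on $V$, and then to a map $\calT \to \calO_Y$ vanishing on $\calT_H$. The operators
\[ \nabla'_e = \nabla_e - \chi(e) \]
still satisfy \eqref{eqn: leibniz}, and they vanish for $e \in K$. Hence $\nabla'_e$ depends only on the section $\alpha(e)$ of $\scrG$.

Choose generators $\ell_i$ of $L|_Z$ on an affine open cover, with $\ell_j = g_{ij}\ell_i$. Write $\nabla'\ell_i = \theta_i\ell_i$, with $\theta_i$ a section of $\scrG^\vee$, and lift $\theta_i$ to a section $\eta_i$ of $\Omega^1_Z$. The cocycle
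\[ \beta_{ij} = d\log g_{ij} - \eta_j + \eta_i \]
represents $c(L|_Z)$. It takes values in the kernel of $\Omega^1_Z \to \scrG^\vee$, which has generic rank $\delta - s < \delta$. Therefore $c(L|_Z)^\delta$ is represented by a cocycle with values in the torsion subsheaf of $\Omega^\delta_Z$. The support of that subsheaf has dimension less than $\delta$, so its $H^\delta$ vanishes. Now apply Lemma~\ref{lem: trace}.
\end{proof}

\subsection{Existence of linear fibers}

\begin{thm}\label{thm: linear fiber}
\begin{enumerate}
\item Let $p = 0$ and assume \eqref{star}. Every non-empty closed invariant subvariety $W \subseteq X$ disjoint from $\Sing(\scrF)$ meets a linear fiber.
\item Let $\scrF$ be a smooth foliation of degree $d$ on $A$, and let $p > d$. Then $\scrF$ has a linear fiber.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1) let $W' = \tau(W)$, with its reduced structure. It is projective and contained in $U$. It is invariant, because a function on $Y$ vanishes on $W'$ exactly when its pullback vanishes on $W$. In case (2) let $W' = Y$.

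Choose $y \in W'(k)$ such that $K = \scrE_y \cap \gb$ has the largest possible dimension. We must show that $\dim K = r$. Let $S$ be the closed subscheme of $W'$ on which the sections $\bar\kappa$ of $\scrQ$ vanish, for all $\kappa \in K$. It contains $y$. By maximality, $\scrE_z \cap \gb = K$ at every closed point $z$ of $S$.

The scheme $S$ is invariant. Indeed, $\kappa$ is central, so $\nabla\bar\kappa = 0$. If $f_1, \dots, f_q$ are the coordinates of $\bar\kappa$ in a local frame of $\scrQ$, then \eqref{eqn: leibniz} shows that $\alpha(e)(f_i)$ lies in the ideal $(f_1, \dots, f_q)$.

Let $Z$ be an irreducible component of $S$, with its reduced structure. Let $\mu$ be the length of the local ring $R$ of $S$ at the generic point of $Z$. We claim that, in case (2),
\begin{equation}\label{eqn: bezout}
\mu \cdot \deg Z \leq d.
\end{equation}
In that case $\scrQ$ is generated by $V$. Hence $S$ is cut out by global sections of $L$, namely the sections $\bar\kappa \wedge \bar v_2 \wedge \dots \wedge \bar v_q$ with $\kappa \in K$ and $v_i \in V$. (We may assume $q \geq 1$.) Let $c$ be the codimension of $Z$. General linear combinations $s_1, \dots, s_c$ of these sections form a system of parameters in the regular local ring $\calO_{Y,Z}$.

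Put $\Gamma_0 = Y$. Let $\Gamma_i$ be the effective cycle obtained by intersecting $\Gamma_{i-1}$ with the divisor of $s_i$ and keeping only the components that contain $Z$. Each intersection is proper, and $\deg\Gamma_i \leq \deg\Gamma_{i-1}$. As the $s_i$ form a regular sequence, $\Gamma_c$ is $Z$ with multiplicity the length of $\calO_{Y,Z}/(s_1, \dots, s_c)$; see \cite[\S7.1]{Fulton}. This length is at least $\mu$, which proves \eqref{eqn: bezout}.

In both cases, then, the integers $1, \dots, \mu$ and $\deg Z$ are nonzero in $k$. It follows that $Z$ is invariant. Indeed, let $D$ be a derivation of $R$, let $f$ lie in the maximal ideal, and let $n \leq \mu$ be minimal with $f^n = 0$. Then $nf^{n-1}D(f) = 0$, so $D(f)$ is not a unit. Thus each $\alpha(e)$ preserves the maximal ideal of $R$, and with it the ideal of $Z$.

Proposition~\ref{prop: bott} now applies to $Z$. Since $\deg Z$ is nonzero in $k$, we have $\dim K = r$.
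\end{proof}

Over $\CC$, the leaves in the linear fiber $\tau^{-1}(y)$ are the cosets of $\exp(\scrE_y)$. Thus the Zariski closure of every leaf of a smooth foliation on $A$ contains a translate of an abelian subvariety on which the foliation is linear.

\subsection{Consequences and examples}

\begin{exa}\label{exa: construction}
Let $B \subsetneq A$ have dimension at least $r \geq 1$, and let $L$ be very ample on $Y = A/B$. Choose linearly independent vectors $\kappa_1, \dots, \kappa_r \in \gb$, and vectors $v_1, \dots, v_m \in V$ lifting a basis of $\Lie(Y)$. Choose sections $f_0, \dots, f_m$ of $L$ with no common zero. After trivializing $L$ locally, the vector fields
\[ f_0\kappa_1 + f_1v_1 + \dots + f_mv_m, \quad \kappa_2, \quad \dots, \quad \kappa_r \]
commute and are everywhere independent. They span a smooth foliation of rank $r$ with $\det N_\scrF = \tau^\ast L$, which is therefore not linear.

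Suppose now that $r = 1$ and $\dim B > m$. We can then replace $f_0\kappa_1$ by a nowhere vanishing section of $\gb \otimes L$, and take $f_1, \dots, f_m$ arbitrary. In this way every foliation by curves on $Y$ is the image of a smooth foliation on $A$. This way of removing singularities appears in \cite{LBP}.
\end{exa}

\begin{cor}\label{cor: ranks}
Let $p = 0$ and $r \geq 1$. Then $A$ carries a non-linear smooth foliation of rank $r$ if and only if it contains a proper abelian subvariety of dimension at least $r$.
\end{cor}

\begin{proof}
A linear fiber gives $\dim B \geq r$, and $B \neq A$ for a non-linear foliation. The converse is Example~\ref{exa: construction}.
\end{proof}

\begin{exa}\label{exa: failure}
Theorem~\ref{thm: linear fiber}(2) fails in every characteristic $p>0$ if the degree is not restricted, even for $p$-closed foliations on ordinary abelian varieties. Let $A = Y \times E$ be ordinary, with $E$ an elliptic curve and $m = \dim Y \geq 2$. Let $\omega$ be a nonzero differential on $E$ fixed by the Cartier operator. Let $M$ be very ample on $Y$, and let $g$ be a section of $M^p$ with smooth divisor.

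The transition functions of $M^p$ are $p$-th powers, so $dg + g\omega$ is a well-defined $1$-form with values in $M^p$. It vanishes nowhere. Locally it is proportional to $dg/g + \omega$, which is closed and fixed by the Cartier operator. Its kernel is therefore a smooth $p$-closed foliation, with $B = E$ and $d = p^mM^m$. Its rank $m$ exceeds $\dim B$, so it has no linear fiber.
\end{exa}

One consequence does hold in all characteristics. For surfaces it is in \cite[\S1.3]{AG}. The proof combines an argument of Tango \cite{Tango} with a theorem of Debarre and Moonen \cite{DM}: on a simple abelian variety over $k$, two irreducible closed subvarieties meet if their dimensions add up to at least $\dim A$.

\begin{prop}\label{prop: simple}
In any characteristic, every smooth foliation on a simple abelian variety is linear.
\end{prop}

\begin{proof}
Suppose that $\scrF$ is not linear. Then $c_1(N_\scrF) = c_1(\scrF^\vee)$ is numerically non-trivial. Let $a \leq q$ and $b \leq r$ be the largest integers such that $c_a(N_\scrF)$ and $c_b(\scrF^\vee)$ are numerically non-trivial. The relation $c(N_\scrF)c(\scrF) = 1$ shows that their product is numerically trivial.

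Both bundles are globally generated, so these two classes are represented by nonzero effective cycles \cite[Example 12.1.7]{Fulton}. After a general translation the cycles intersect properly. The intersection is non-empty by \cite{DM}, as $a + b \leq \dim A$. So the product is a nonzero effective cycle, which is a contradiction.
\end{proof}

\section{$p$-closed foliations near a linear fiber}

\subsection{A commuting frame}\label{subsec: frame}
We keep the notation of \S\ref{subsec: descent}; the ampleness of $L$ plays no role in this subsection. Let $\tau^{-1}(y)$ be a linear fiber and put $K = \scrE_y \subseteq \gb$. Choose a complement $K'$ to $K$ in $V$, and put
\[ \calT' = (K' \otimes \calO_Y) \oplus \calT_H. \]
This subbundle is closed under the bracket, and it is complementary to $\scrE$ near $y$. For each $\kappa \in K$ there is therefore a unique section of $\scrE$ near $y$ of the form
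\[ e_\kappa = \kappa + u_\kappa, \qquad u_\kappa \in \calT'. \]
The section $u_\kappa$ vanishes at $y$. The bracket $[e_\kappa, e_\lambda] = [u_\kappa, u_\lambda]$ lies in both $\scrE$ and $\calT'$, so it is zero. Hence the operators
\[ D_\kappa = \alpha(e_\kappa), \qquad \kappa \in K, \]
are commuting derivations of $\calO_{Y,y}$ with values in the maximal ideal $\gm$.

Let $p > 0$. A foliation is {\bf $p$-closed} if it is stable under $v \mapsto v^p$. The map $v \mapsto v^p \bmod \scrF$ is $p$-linear and $N_\scrF$ is torsion-free. So the condition can be checked on a frame over any non-empty open set.

\begin{prop}\label{prop: frame}
Let $p > 0$.
\begin{enumerate}
\item If $\scrF$ is $p$-closed, then $K$ is stable under $p$-th powers.
\item Suppose that $K$ and $K'$ are both stable under $p$-th powers. Then $\scrF$ is $p$-closed if and only if $e_\kappa^p = e_{\kappa^p}$ for all $\kappa \in K$. In that case $D_\kappa^p = D_{\kappa^p}$.
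\end{enumerate}
\end{prop}

\begin{proof}
Since $\kappa$ is central, $e_\kappa^p = \kappa^p + u_\kappa^p$. As a derivation of $\calO_X$, the field $u_\kappa$ takes values in the ideal of $\tau^{-1}(y)$, and so does $u_\kappa^p$. Thus the value of $e_\kappa^p$ at $y$ is $\kappa^p$, which proves (1).

Under the hypothesis of (2), the sheaf $\calT'$ is stable under $p$-th powers. Hence $e_\kappa^p - e_{\kappa^p}$ is a section of $\calT'$, and it lies in $\scrE$ if and only if it is zero.
\end{proof}

\subsection{The ordinary case}
For a $p$-closed turbulent foliation on a surface, with $B$ ordinary, the polar divisor is reduced \cite[\S1.9]{AG}. Here is the corresponding statement in all ranks and dimensions.

\begin{thm}\label{thm: ordinary}
Let $\scrF$ be a smooth $p$-closed foliation on $A$. Assume that $B$ is ordinary and $p > d$. Then the set of linear fibers is finite and non-empty. For each linear fiber $\tau^{-1}(y)$ there are a commuting frame $e_1, \dots, e_r$ of $\scrE$ near $y$ and local parameters $t_1, \dots, t_m$ at $y$ such that
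\[ e_i^p = e_i, \qquad e_i(y)^p = e_i(y), \qquad e_i(t_j) = c_{ij}t_j. \]
Here $(c_{ij})$ is a matrix over $\FF_p$ with no zero column.
\end{thm}

\begin{proof}
A linear fiber exists by Theorem~\ref{thm: linear fiber}. Write $V = V_s \oplus V_n$, where the $p$-th power is bijective on $V_s$ and nilpotent on $V_n$. The vectors with $v^p = v$ form an $\FF_p$-structure on $V_s$. The subspaces of $V_s$ stable under $p$-th powers are those defined over $\FF_p$, so they are finite in number.

Since $B$ is ordinary, $\gb \subseteq V_s$. By Proposition~\ref{prop: frame}(1), the Gauss map $y \mapsto \scrE_y$ takes finitely many values at the linear fibers. The Gauss map is finite on $Y$, because it pulls back the Pl\"ucker bundle to $L$. Hence there are finitely many linear fibers.

At one of them choose a basis $\kappa_1, \dots, \kappa_r$ of $K$ with $\kappa_i^p = \kappa_i$. Choose a complement $K'$ that is the sum of $V_n$ and an $\FF_p$-rational subspace of $V_s$. Put $e_i = e_{\kappa_i}$. Then $e_i^p = e_i$ by Proposition~\ref{prop: frame}(2). The commuting operators $D_{\kappa_i}$ on $\gm$ are therefore simultaneously diagonalizable, with eigenvalues in $\FF_p$. So we can choose local parameters among their eigenvectors.

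If the $j$-th column were zero, $\alpha$ would vanish on $\scrE$ along the curve defined by $t_l = 0$ for $l \neq j$. This would give infinitely many linear fibers.
\end{proof}

\begin{cor}\label{cor: primes}
Let $\scrF$ be a non-linear smooth foliation on an abelian variety $A$ over $\overline{\QQ}$. There is a number field of definition with the following property. For all but finitely many primes $\gp$ of residue degree one at which $\scrF$ is $p$-closed, either the reduction $B_\gp$ is not ordinary, or $p$ divides the order of $B_\gp(\FF_p)$.
\end{cor}

\begin{proof}
Choose a linear fiber $\tau^{-1}(y)$. The action of $K$ on the nonzero space $\gm/\gm^2$ through the $D_\kappa$ does not depend on $K'$, because $\alpha(\scrE)$ vanishes at $y$. Choose a weight $\chi \in K^\vee$ of this action, and a number field over which all these data are defined.

Let $\gp$ be a prime of degree one and of good reduction for the data, with $p > d$. Suppose that $\scrF_\gp$ is $p$-closed and $B_\gp$ is ordinary. The reduction of $\chi$ is given by a column of the matrix in Theorem~\ref{thm: ordinary}. So it is nonzero and satisfies $\chi(\kappa^p) = \chi(\kappa)^p$.

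On the $\FF_p$-vector space $K_\gp$ the $p$-th power map is linear, and this identity shows that it has the eigenvalue $1$. On $\Lie(B_\gp)$ the $p$-th power map is the differential of the Verschiebung $\mathrm{Ver}$. Hence the isogeny $1 - \mathrm{Ver}$ is inseparable. Its degree equals that of $1 - \mathrm{Frob}$, which is the order of $B_\gp(\FF_p)$.
\end{proof}

For a turbulent foliation on a surface, this says that the trace of Frobenius on the elliptic curve $B_\gp$ is $0$ or $1$ at almost all such primes.

\section{The conjecture of Ekedahl, Shepherd-Barron and Taylor}

In this section $k$ has characteristic zero. A foliation is {\bf $p$-closed for almost all primes} if it has a model over a finitely generated subring $R \subset k$ whose fibers at all closed points of $\Spec R$ are $p$-closed. This property is preserved when $R$ is enlarged or $k$ is extended. We use the same language for subalgebras and homomorphisms of Lie algebras of algebraic groups. A foliation is {\bf algebraically integrable} if it is generically the kernel of the differential of a rational map.

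\subsection{Bost's theorem}

\begin{thm}[{\cite[Theorem 2.3]{Bost}}]\label{thm: bost}
Let $G$ be an algebraic group over a number field. A Lie subalgebra of $\Lie(G)$ that is stable under $p$-th powers for almost all primes is the Lie algebra of a connected algebraic subgroup.
\end{thm}

We need two consequences over the field $k$.

\begin{prop}\label{prop: bost}
\begin{enumerate}
\item A subspace $K \subseteq \Lie(A)$ that is stable under $p$-th powers for almost all primes is the Lie algebra of an abelian subvariety.
\item Let $C$ be an abelian variety. A homomorphism of Lie algebras $\rho\colon \Lie(C) \to \mathfrak{gl}_N$ that commutes with $p$-th powers for almost all primes is zero.
\end{enumerate}
\end{prop}

\begin{proof}
We choose models over a ring $R$ that is smooth over $\ZZ$.

For (2), it suffices to show that $\rho$ vanishes at every closed point of $\Spec R_\QQ$. So we may work over a number field. By Theorem~\ref{thm: bost}, the graph of $\rho$ is the Lie algebra of a connected subgroup $\Gamma \subseteq C \times \mathrm{GL}_N$. The projection $\Gamma \to C$ is an isogeny, so $\Gamma$ is complete. Its projection to $\mathrm{GL}_N$ is therefore trivial.

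For (1), let $\scrA$ be the abelian scheme over $R$, and $\scrK \subseteq \Lie(\scrA)$ the subbundle extending $K$. As $R/pR$ is reduced and of finite type over $\FF_p$, the module $\scrK/p\scrK$ is stable under $p$-th powers for every $p$. Let $s$ be a closed point of $\Spec R_\QQ$, with residue field $k_0$. Let $R_n = R_\QQ/\gm_s^n$, which is a finite $k_0$-algebra.

Let $G_n$ be the Weil restriction of $\scrA_{R_n}$ to $k_0$. It is an extension of $G_1 = \scrA_s$ by a vector group. Its Lie algebra is $\Lie(\scrA) \otimes_R R_n$, compatibly with $p$-th powers after reduction. By Theorem~\ref{thm: bost}, $\scrK \otimes_R R_n$ is the Lie algebra of a connected subgroup $\Gamma_n \subseteq G_n$. Then $\Gamma_1$ is an abelian variety, and $\Gamma_n$ is an extension of $\Gamma_1$ by a vector group.

Embed $k_0$ in $\CC$, so that $s$ becomes a point of the complex manifold $S = \operatorname{Hom}(R, \CC)$. Near $s$ we have $\scrA = \Lie(\scrA)/\Lambda$, for a lattice $\Lambda$ of holomorphic sections. Accordingly,
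\[ G_n(\CC) = \bigl(\Lie(\scrA) \otimes \calO_{S,s}/\gm_s^n\bigr)/\Lambda. \]
Let $\Lambda' \subseteq \Lambda$ be the fundamental group of $\Gamma_1(\CC)$, which has rank $2\dim K$. It is also the fundamental group of $\Gamma_n(\CC)$, so it lies in $\Lie(\Gamma_n)$ for every $n$. Thus each element of $\Lambda'$ is a section of $\scrK$ to all orders at $s$, and hence near $s$.

It follows that $\scrK_t$ is the Lie algebra of an abelian subvariety of $\scrA_t$ for every $t$ near $s$. Among these $t$ there are injective homomorphisms $R \to \CC$. For such a $t$, all abelian subvarieties of $\scrA_t$ are defined over the algebraic closure of the fraction field of $R$. This proves (1).
\end{proof}

\subsection{Abelian varieties}
The next theorem applies to all foliations on $A$ for which $W$ exists, by Proposition~\ref{prop: B}.

\begin{thm}\label{thm: abelian}
Let $\scrF$ be a foliation on $X = A \times H$ satisfying \eqref{star}. Assume that some non-empty closed invariant subvariety $W$ is disjoint from $\Sing(\scrF)$, and that $\scrF$ is $p$-closed for almost all primes. Then $\scrF = \Lie(C) \otimes \calO_X$ for an abelian subvariety $C \subseteq A$.
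\end{thm}

\begin{proof}
We may assume that $k$ is uncountable. Let $\tau^{-1}(y)$ be any linear fiber, and $K = \scrE_y$. Spread out all the data and apply Proposition~\ref{prop: frame}(1) to the reductions. We find that $K$ is stable under $p$-th powers for almost all primes. By Proposition~\ref{prop: bost}(1),
\begin{equation}\label{eqn: algebraic}
\text{$\scrE_y$ is the Lie algebra of an abelian subvariety of $A$.}
\end{equation}

By Theorem~\ref{thm: linear fiber} there is at least one linear fiber. Fix it, and write $K = \Lie(C)$. By Poincar\'e's reducibility theorem, there is an abelian subvariety $C'$ with $V = \Lie(C) \oplus \Lie(C')$. We use $K' = \Lie(C')$ in the construction of \S\ref{subsec: frame}. For each $j$, the commuting derivations $D_\kappa$ give a homomorphism of Lie algebras
\[ \rho_j\colon \Lie(C) \longrightarrow \mathfrak{gl}(\calO_{Y,y}/\gm^j). \]
The reductions of $K$ and $K'$ are stable under $p$-th powers. By Proposition~\ref{prop: frame}(2), $\rho_j$ commutes with $p$-th powers for almost all primes. By Proposition~\ref{prop: bost}(2), $\rho_j = 0$.

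As this holds for every $j$, all the $D_\kappa$ vanish. Thus $\alpha$ vanishes on $\scrE$ near $y$, and so on all of $U$. Every fiber over $U$ is therefore linear, and \eqref{eqn: algebraic} holds at every closed point of $U$. An abelian variety has countably many abelian subvarieties. So the morphism $z \mapsto \scrE_z$, from the irreducible variety $U$ to a Grassmannian, has countable image. It is therefore constant.
\end{proof}

\subsection{Homogeneous varieties}
Let $X = A \times G/P$. We first remove the directions of $G/P$ that lie in the foliation; for smooth foliations, compare the structure theorem of \cite{LBP}.

\begin{prop}\label{prop: reduction}
Let $\scrF$ be a foliation on $X$. There are a parabolic subgroup $Q \supseteq P$ and a foliation $\scrF'$ on $X' = A \times G/Q$, satisfying \eqref{star} for a suitable $B$, such that $\scrF$ is the inverse image of $\scrF'$ under $\psi\colon X \to X'$.
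\end{prop}

\begin{proof}
The Lie algebra $\mathfrak{g} = V \oplus \Lie(G)$ generates $\calT_X$, so $\det N_\scrF$ has a nonzero section. As $H^1(G/P, \calO) = 0$, we have $\det N_\scrF = M_1 \boxtimes M_2$, and both factors have nonzero sections. By Lemma~\ref{lem: effective}, $M_1$ comes from an ample bundle on some $A/B$. The bundle $M_2$ is given by a dominant weight, so it comes from an ample bundle on some $G/Q$. Let $\varphi\colon X \to Y = A/B \times G/Q$ be the projection.

For $x \notin \Sing(\scrF)$, let $\mathfrak{f}_x \subseteq \mathfrak{g}$ be the inverse image of $\scrF_x$. The Pl\"ucker coordinates of $\mathfrak{f}_x$ are sections of $\det N_\scrF$, so they come from $Y$. Their common zero locus is $\Sing(\scrF)$. Hence $\Sing(\scrF)$ is a union of fibers of $\varphi$, and $\mathfrak{f}_x$ depends only on $\varphi(x)$.

It follows that $\mathfrak{f}_x$ contains the isotropy algebra of every point of the fiber of $\psi$ through $x$. The $Q$-conjugates of $\Lie(P)$ cover $\Lie(Q)$, since $\Lie(P)$ contains a Borel subalgebra of $\Lie(Q)$. So $\mathfrak{f}_x$ contains the isotropy algebra of $\psi(x)$.

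Therefore, away from $\Sing(\scrF)$, we have $\scrF = (d\psi)^{-1}\scrF'$ for a $B$-invariant subbundle $\scrF'$ of $\calT_{X'}$. It is closed under the bracket because $\scrF$ is, and it extends to a foliation on $X'$. Finally $\psi^\ast\det N_{\scrF'} = \det N_\scrF$, which gives \eqref{star}.
\end{proof}

\begin{thm}\label{thm: main}
Let $\scrF$ be a foliation on $X = A \times G/P$. Assume that some non-empty closed invariant subvariety $W$ is disjoint from $\Sing(\scrF)$; for a smooth foliation one can take $W = X$. The following are equivalent.
\begin{enumerate}
\item $\scrF$ is $p$-closed for almost all primes.
\item $\scrF$ is algebraically integrable.
\item $\scrF$ is the relative tangent bundle of $X \to A/C \times G/Q$, for an abelian subvariety $C \subseteq A$ and a parabolic subgroup $Q \supseteq P$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2). If a derivation annihilates given functions, so does its $p$-th power, and thus (2) implies (1).

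Assume (1), and let $\psi$ and $\scrF'$ be as in Proposition~\ref{prop: reduction}. Since $\psi$ is smooth, $\Sing(\scrF) = \psi^{-1}\Sing(\scrF')$. Every local section $v$ of $\scrF'$ lifts locally to a section $\tilde v$ of $\scrF$. Hence $\psi(W)$ is invariant and disjoint from $\Sing(\scrF')$. After reduction, $\tilde v^p$ lifts $v^p$, so $\scrF'$ is $p$-closed for almost all primes. Theorem~\ref{thm: abelian} gives $\scrF' = \Lie(C) \otimes \calO_{X'}$, which is (3).
\end{proof}

\end{document}
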